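\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acor}[athm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{que}{Question}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title[Cusps without invariant horoballs]
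{Cusps without invariant horoballs for finitely generated Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finitely generated free Kleinian groups acting on $\HH^n$, for every $n\ge4$,
with a parabolic fixed point that is a horospherical limit point.
No horoball at such a point is precisely invariant.

As an application, we determine the parabolic isometries for which Shimizu's lemma holds
in all finitely generated Kleinian groups:
they are those whose rotational part has finite order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cusps and horoballs}

Let $\Gamma<\Isom(\HH^n)$ be a Kleinian group, that is, a discrete subgroup,
and let $p$ be the fixed point of a parabolic element $g\in\Gamma$.
A horoball $B$ at $p$ is {\it precisely invariant} if $\gamma B\cap B=\emptyset$
for every $\gamma\in\Gamma$ that moves $p$.
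For $n\le3$, such a horoball always exists by Shimizu's lemma \cite{Shi},
and the usual description of a cusp rests on this fact.
It exists in every dimension when $\Gamma$ is geometrically finite \cite{Bow},
and hence for all subgroups of geometrically finite groups.

For $n\ge4$, a parabolic isometry can be a screw motion with an irrational angle.
In 1985, Apanasov \cite{Apa} and Ohtake \cite{Oht} used such isometries
to construct Kleinian groups with no precisely invariant horoball at $p$.
Their groups are infinitely generated.
To our knowledge, the following question has remained open since then.

\begin{que}
Does every parabolic fixed point of a {\it finitely generated} Kleinian group
have a precisely invariant horoball?
\end{que}

\subsection{Main results}

The answer is negative in every dimension $n\ge4$, and in a strong sense.
A point of $\partial\HH^n$ is a {\it horospherical limit point} of $\Gamma$
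if some (equivalently, every) $\Gamma$-orbit in $\HH^n$ meets every horoball at that point.

\begin{athm}\label{thm-main}
Let $n\ge4$, and let $g\in\Isom(\HH^n)$ be a parabolic isometry
whose rotational part has infinite order.
Then there is a Kleinian group $\Gamma<\Isom(\HH^n)$ such that:
\begin{enumerate}
\item $\Gamma$ is free of finite rank, and $g$ belongs to a free basis of $\Gamma$;
\item the fixed point $p$ of $g$ is a horospherical limit point of $\Gamma$;
\item no horoball at $p$ is precisely invariant.
\end{enumerate}
If $g$ preserves the orientation, so does $\Gamma$.
\end{athm}

No Diophantine condition is imposed on the rotation angles of $g$,
so we obtain a complete characterization.

\begin{acor}[Corollary \ref{cor-chara}]\label{intro-chara}
For a parabolic isometry $g$ of $\HH^n$ with fixed point $p$, the following are equivalent.
\begin{enumerate}
\item The rotational part of $g$ has finite order.
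\item Every finitely generated Kleinian group containing $g$ has a precisely invariant horoball at $p$.
\item No finitely generated Kleinian group containing $g$ has $p$ as a horospherical limit point.
\end{enumerate}
\end{acor}

Here is the idea of the proof.
Far from its axis, $g$ leaves room for arbitrarily large balls.
The difficulty is to fill infinitely many such balls using only finitely many generators.
We find a finitely generated free group $\Delta$ whose limit set contains a line
and lies both in a tube around that line and in a wedge along it.
We position two copies of $\Delta$ and an auxiliary screw motion $f$ so that,
for a sparse sequence of exponents $k$,
the first wedge almost touches the image of the second under $f^k$.
At these near contacts, a point of one fixed orbit falls deeper and deeper
into a translate of one fixed horoball at $p$.
The wedges keep the limit sets apart, and this allows us to prove discreteness by ping-pong.

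\subsection{Related works}

\begin{enumerate}
\item
The closest earlier results are the infinitely generated examples \cite{Apa,Oht}.
The observation that an irrational screw motion leaves room far from its axis
(Lemma \ref{lem-screw} below) goes back to them.
Waterman \cite{Wat} and Erlandsson--Zakeri \cite{EZ1} proved substitutes for Shimizu's lemma
in which the bound depends on the distance to the axis.
The geometry of the corresponding Margulis cusps is studied in \cite{EZ2}.

\item
Kapovich--Potyagailo \cite{KP} and Bowditch--Mess \cite{BM} used fiber subgroups of $3$-manifold groups
to build finitely generated subgroups of $\Isom(\HH^4)$ with bad finiteness properties;
see the survey \cite{Kap}.
Our group $\Delta$ is finitely generated for the same reason.
We obtain it by deleting walls of the ideal $24$-cell.
Groups of this kind, and their relation to the ideal cuboctahedron,
were studied by Kerckhoff--Storm \cite{KS}.
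Passing to finite index subgroups before combining two groups is also a known device;
see Baker--Cooper \cite{BC}.
\end{enumerate}

\subsection{Organization of the paper}

Section \ref{sec-pre} collects elementary lemmas on horoballs, ping-pong, and Diophantine approximation.
Section \ref{sec-proof} contains the proof of Theorem \ref{thm-main}.
Its main step is Theorem \ref{thm-general}, which gives ping-pong sets for $\Delta$
that come very close to the limit set at infinitely many places.
Corollary \ref{intro-chara} and some further consequences are derived in Section \ref{sec-app}.

\section{Preliminaries}\label{sec-pre}

\subsection{Horoballs}

Our reference for hyperbolic geometry is \cite{Rat}.
We mostly work in the upper half-space $\HH^n=\RR^{n-1}\times\RR_{>0}$,
with boundary $\RR^{n-1}\cup\{\infty\}$.
The last coordinate of $y\in\HH^n$ is its height $\hgt(y)$.
The hyperbolic distance is $d$, while $|\cdot|$, $\dist$ and $\diam$ are Euclidean.
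We denote the first coordinate axis of $\RR^{n-1}$ by $L$ and identify it with $\RR$.

Horoballs are open.
The signed distance from $y$ to the boundary of a horoball $B$, positive inside $B$, is denoted by $b_B(y)$.
If $B=\{\hgt>H\}$, then $b_B(y)=\log(\hgt(y)/H)$.
If $B$ is based at $\xi\ne\infty$, then
\begin{equation}\label{eq-busemann}
b_B(y)=\log\frac{\diam(B)\,\hgt(y)}{|y-\xi|^2}.
\end{equation}
The base point of $B$ is a horospherical limit point of $\Gamma$
exactly when $b_B$ is unbounded above on a $\Gamma$-orbit.
In a Kleinian group, a parabolic and a loxodromic element never share a fixed point.
Hence the stabilizer of a parabolic fixed point preserves each horoball at that point.

\begin{lem}\label{lem-horo}
A parabolic fixed point of a Kleinian group $\Gamma$ with a precisely invariant horoball $B$
is not a horospherical limit point.
\end{lem}

\begin{proof}
If $\gamma y$ and $\gamma'y$ both lie in $B$, then $\gamma'\gamma^{-1}$ fixes the base point,
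so $b_B(\gamma y)=b_B(\gamma'y)$.
Thus $b_B$ takes at most one positive value on $\Gamma y$.
\end{proof}

We also use the hyperboloid model, a component of $\{(x,x)=1\}$ for a form of signature $(1,n)$.
For $x\in\HH^n$ and isotropic vectors $e,e'$ in the closure of the positive cone,
one has $(e,e')\le2(x,e)(x,e')$.
This gives the following lemma, which we shall apply to integral vectors.

\begin{lem}[{\cite[Section 2]{Tot}, \cite[Section 3.1]{Kik}}]\label{lem-integral}
If $(e,e')\ge1$, then the horoballs $\{(x,e)<1/2\}$ and $\{(x,e')<1/2\}$ are disjoint.
\end{lem}

For $y\in\HH^n$ and $x,x'\in\partial\HH^n$,
let $\varrho_y(x,x')$ be the sine of half the angle at $y$ between the rays towards $x$ and $x'$.
It is invariant under isometries, and
\begin{equation}\label{eq-visual}
\varrho_y(x,x')=\frac{\hgt(y)\,|x-x'|}{|y-x|\,|y-x'|},
\qquad
\varrho_y(x,\infty)=\frac{\hgt(y)}{|y-x|}.
\end{equation}

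\subsection{Packings}

\begin{dfn}
A nonempty set $F\subset\partial\HH^n$ is a {\it packing} for a group $G$ acting on $\partial\HH^n$
if $\gamma F\cap F=\emptyset$ for all $\gamma\in G\setminus\{1\}$.
We write $F^c:=\partial\HH^n\setminus F$.
\end{dfn}

A group with a packing acts faithfully.
A subgroup of $\Isom(\HH^n)$ is discrete if it has a packing with an interior point.
We need two forms of Klein's combination theorem.

\begin{lem}\label{lem-klein}
Let $G_i<\Isom(\HH^n)$, and let $F_i$ be a packing for $G_i$.
\begin{enumerate}
\item
If $F_1^c,\dots,F_r^c$ are pairwise disjoint and $\bigcap_iF_i\ne\emptyset$,
then $\bigcap_iF_i$ is a packing for $G_1*\dots*G_r$.
\item
If $F_2^c$ is a packing for $G_1$ and $G_1F_1\subset F_2$,
then $F_1$ is a packing for $G_1*G_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A nontrivial element of $G_i$ maps $F_i$ into $F_i^c$, which lies in $F_j$ for all $j\ne i$.
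So a nontrivial reduced word whose leftmost letter lies in $G_i$ maps $\bigcap_jF_j$ into $F_i^c$.

(2) An element outside $G_1$ can be written as $\gamma\omega\gamma'$,
where $\gamma,\gamma'\in G_1$ and the reduced word $\omega$ begins and ends in $G_2\setminus\{1\}$.
We have $\gamma'F_1\subset F_2$ and $\omega F_2\subset F_2^c$.
The set $\gamma F_2^c$ misses $F_1$, because $\gamma^{-1}F_1\subset F_2$.
\end{proof}

A parabolic isometry is conjugate to a map $x\mapsto Ax+v$ of $\RR^{n-1}$,
where $A$ is orthogonal and $Av=v\ne0$.
The map $A$ is its {\it rotational part}.
If $A$ has infinite order, it acts as an irrational rotation on some plane orthogonal to $v$.
After conjugating by a linear similarity,
we may assume that this plane contains $L$ and that $|v|$ is any prescribed positive number.

\begin{lem}\label{lem-screw}
Let $g(x)=Ax+v$ be normalized in this way, with $|v|=2R$.
There is a nondecreasing function $\psi:[R,\infty)\to\RR$ such that
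\[
V:=\{x\in\RR^{n-1}\mid \dist(x,L)<R\ \text{ or }\ |x_1|>\psi(\dist(x,L))\}
\]
is a packing for $\langle g\rangle$.
\end{lem}

\begin{proof}
Let $\epsilon$ be the first basis vector, and put
\[
\psi(r):=\frac{2r}{\min\{\dist(A^k\epsilon,L)\mid 0<|k|\le r/R\}}.
\]
Suppose that $x=x_1\epsilon+y$ and $g^kx=x_1'\epsilon+y'$ lie in $V$, where $k\ne0$ and $y,y'\perp L$.
By symmetry we may assume $|y|\ge|y'|$.
The components along $v$ give $2R|k|\le2|y|$.
In particular $|y|\ge R$, so $|x_1|>\psi(|y|)$.
The components orthogonal to $v$ give $|x_1|\dist(A^k\epsilon,L)\le2|y|$.
Hence $|x_1|\le\psi(|y|)$, a contradiction.
\end{proof}

\subsection{Inhomogeneous approximation}

Put $\theta:=\sqrt2$, and let $\|\cdot\|$ be the distance to $\ZZ$.
Since $|2q^2-m^2|\ge1$ for integers $m$ and $q\ne0$, we have $\|q\theta\|\ge1/(4|q|)$, and so
\begin{equation}\label{eq-bad}
\|2q\theta\|\ge\frac1{8|q|}\qquad(q\ne0).
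\end{equation}
Moreover, any $S$ consecutive multiples of $\theta$ meet every closed arc of length $9/S$ in $\RR/\ZZ$.
Indeed, some convergent of $\theta$ has denominator $q\in[S/3,S]$,
and $q$ consecutive multiples lie within $1/q$ of $q$ equally spaced points, one near each.

Consider the following recursive procedure, starting from $k_1:=1$.
Once $k_i$ is known, we choose any number $\eta_i\in(0,1/128]$ and put
\[
l_i:=\eta_i/k_i,\qquad I_i:=-k_i\theta+[l_i,2l_i]\subset\RR/\ZZ.
\]
Taking $S=\lceil18/l_i\rceil$ above,
we then pick an integer $k_{i+1}\in[18/l_i,38/l_i]$ such that $-k_{i+1}\theta$ lies in the left half of $I_i$.
Whatever $\eta_{i+1}$ is, we have $I_{i+1}\subset I_i$.
The $k_i$ increase to infinity, and the arcs shrink to a point $\beta$ with
\begin{equation}\label{eq-close}
k_i\theta+\beta\in[\eta_i/k_i,\,2\eta_i/k_i]+\ZZ\qquad\text{for all }i.
\end{equation}
Call an integer $k$ {\it exceptional} if $k=k_i$ for some $i$ with $\eta_i<1/128$.

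\begin{lem}\label{lem-dio}
If $k\in\ZZ$ is not exceptional, then $\|2(k\theta+\beta)\|\ge10^{-5}/(|k|+1)$.
\end{lem}

\begin{proof}
If $k=k_i$ and $\eta_i=1/128$, this follows from \eqref{eq-close}.
Otherwise $k$ differs from every $k_i$.
Take the least $i$ with $|k|\le1/(128l_i)$.
As $k_i\le1/(128l_i)$, we have $|k-k_i|\le1/(64l_i)$.
By \eqref{eq-bad} and \eqref{eq-close},
\[
\|2(k\theta+\beta)\|\ge\frac1{8|k-k_i|}-4l_i\ge\frac1{16|k-k_i|}.
\]
If $i=1$, then $|k-k_i|\le|k|+1$.
If $i>1$, then $k_i\le38/l_{i-1}\le38\cdot128\,|k|$, so $16|k-k_i|\le10^5|k|$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

\subsection{A fibered reflection group}\label{sec-group}

Equip $\ZZ^5$ with the form
\[
(x,y):=2x_0y_0-x_1y_1-x_2y_2-x_3y_3-x_4y_4.
\]
Consider the $24$ vectors $r=(1;v)$,
where $v$ is $(\pm1,\pm1,\pm1,\pm1)$ or a permutation of $(\pm2,0,0,0)$.
We call them roots.
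They satisfy $(r,r)=-2$, and $(r,r')\in\{0,2,4,6\}$ for $r\ne r'$.
The inequalities $(x,r)\ge0$ therefore define a right-angled polyhedron $P\subset\HH^4$, the ideal $24$-cell.
By Poincar\'e's theorem, the integral reflections $s_r(x)=x+(x,r)r$
generate a discrete right-angled Coxeter group with fundamental chamber $P$;
see \cite[Chapter 6]{Dav}.

Let $W$ be the subgroup generated by the $14$ reflections with
\[
v\in\{\pm1\}^4\setminus\{\pm(1,1,1,1)\},
\]
and let $\Lambda$ be the limit set of $W$.
Adding a negative definite summand on which $W$ acts trivially,
we regard $W$ as a subgroup of $\Isom(\HH^n)$.
Put
\begin{gather*}
a_1:=(1;-1,1,1,1),\qquad a_2:=(1;1,-1,1,1),\qquad a_3:=(1;1,1,-1,1),\\
r_1:=(1;1,1,1,1),\qquad r_2:=(1;0,0,0,2),\\
e:=\tfrac12(a_1+a_2)=(1;0,0,1,1),\qquad e':=\tfrac12(a_1+a_3)=(1;0,1,0,1).
\end{gather*}
Then $(r_1,r_2)=(a_i,r_j)=0$, and $(a_i,a_j)=2$ for $i\ne j$.
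So the $a_i$ cut out an ideal triangle in the hyperbolic plane
$\Pi:=\HH^4\cap r_1^\perp\cap r_2^\perp$, and $e,e'$ represent two of its vertices.
The reflections $s_{a_i}$ lie in $W$, whence $\partial\Pi\subset\Lambda$.
The involution $\iota$ exchanging $x_2$ and $x_3$ normalizes $W$,
preserves $\Pi$ and $\Lambda$, and exchanges $e$ and $e'$.

\begin{lem}\label{lem-wedge}
There are upper half-space coordinates in which $e$ represents $\infty$,
$\partial\Pi=L\cup\{\infty\}$, and $\Lambda\setminus\{\infty\}$ lies within distance $1$ of $L$
and inside the wedge
\[
Q:=\{x\in\RR^3\mid x_3\ge|x_2|\}\subset\RR^{n-1}.
\]
\end{lem}

\begin{proof}
Let $r$ be one of the ten roots that were not used to generate $W$.
Then $s_r\notin W$.
For $\gamma\in W$, the chambers $P$ and $\gamma P$ are joined by a gallery
that crosses only mirrors of reflections in $W$.
Hence $(x,r)\ge0$ on $WP$, and therefore on the vectors representing points of $\Lambda$.
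This applies to $r_1$, to $r_2$, and to $2e-r_2=(1;0,0,2,0)$.
The reflection in $2e-r_1=(1;-1,-1,1,1)$ lies in $W$ and sends $r_1$ to $4e-r_1$.
Thus, on $\Lambda$,
\[
0\le(x,r_1)\le4(x,e),\qquad 0\le(x,r_2)\le2(x,e).
\]
When $e$ is placed at $\infty$, the functions $(x,r_1)/(x,e)$ and $(x,r_2)/(x,e)$
are orthogonal affine coordinates on $\partial\HH^4\setminus\{\infty\}=\RR^3$.
It remains to apply a similarity.
\end{proof}

We fix such coordinates.
Until the end of Section \ref{sec-proof}, $p:=\iota(\infty)\in L$ denotes the point represented by $e'$.
Put
\[
B_\infty:=\{(x,e)<1/2\},\qquad B_p:=\{(x,e')<1/2\}=\iota B_\infty.
\]
The vectors in $We\cup We'$ are primitive and integral.
By Lemma \ref{lem-integral}, any two $W$-translates of these horoballs are equal or disjoint.
Since $(e,r)$ is even for every root $r$, the group $W$ fixes $e$ modulo $2\ZZ^5$.
Consequently
\begin{equation}\label{eq-inequiv}
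p\notin W\infty.
\end{equation}

\begin{lem}\label{lem-fiber}
There are a torsion-free, orientation-preserving subgroup $G<W$ of finite index,
a homomorphism $\chi:G\to\QQ$, and elements $t,u,w\in G$ preserving $\Pi$ and its orientation,
with the following properties.
\begin{enumerate}
\item $\ker\chi$ is free of finite rank, and $\chi(t)=\chi(u)=\chi(w)=1$.
\item $t$ and $\iota u\iota$ are translations along $L$, and $w$ is loxodromic.
\item The stabilizers of $\infty$ and of $p$ in $\ker\chi$ are trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Two generators of $W$ commute when their sign vectors differ in exactly one place.
Recording the positions of the minus signs,
we identify the generators with the vertices, edges and faces of a tetrahedron.
Each edge commutes with its two vertices and its two faces, and no other pairs commute.
This is the adjacency pattern of the six squares and eight triangles of a cuboctahedron.
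So $W$ is abstractly isomorphic to the reflection group of the right-angled ideal cuboctahedron in $\HH^3$.

By Agol \cite{Ago}, a finite-volume hyperbolic reflection $3$-orbifold
is finitely covered by a manifold that fibers over the circle.
Hence some finite index subgroup $G<[W,W]$ is the fundamental group
of a fibered cusped hyperbolic $3$-manifold.
By Thurston \cite{Thu}, the classes of fibrations form an open subset of $H^1(G;\QQ)$.
The kernel of such a class is the fundamental group of a punctured surface of finite type,
so it is free of finite rank.

Let $t,u\in G$ be nontrivial powers of $s_{a_1}s_{a_2}$ and $s_{a_1}s_{a_3}$.
The mirrors of $a_1$ and $a_2$ are parallel hyperplanes orthogonal to $L$,
so $t$ and $\iota u\iota$ are translations along $L$.
The retraction of $W$ onto $\langle s_{a_1},s_{a_2}\rangle$ maps $[W,W]$ to an infinite cyclic group and fixes $t$.
Thus $t$ is nonzero in $H_1(G;\QQ)$, and so is $u$ by the same argument.
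We can therefore choose a fibered class $\chi$ with $\chi(t)\chi(u)\ne0$.
The trace of $t^ku$ on $\Pi$ is a nonconstant affine function of $k$.
So $w:=t^ku$ is loxodromic and $\chi(w)\ne0$ for large $k$.
Replacing $t,u,w$ by nonzero powers and rescaling $\chi$, we obtain (1) and (2).

The stabilizer of $\infty$ in $G$ acts properly discontinuously on $\RR^{n-1}$
and preserves $\Lambda\setminus\{\infty\}$.
By Lemma \ref{lem-wedge}, $\langle t\rangle$ acts cocompactly on this set,
so it has finite index in the stabilizer.
As $G$ is torsion-free and $\chi(t)\ne0$, we get (3) for $\infty$.
The proof for $p$ is the same, with $u$ in place of $t$.
\end{proof}

Reversing the first coordinate if necessary, we assume that $t$ translates $L$ by $\tau>0$.
Let $\log\mu$ be the translation length of $w$, and fix $o\in\Pi$.
Let $w^+$ and $w^-$ be the attracting and repelling fixed points of $w$.
They lie in $L\setminus\{p\}$.

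\begin{lem}\label{lem-est}
There are constants $C_1,C_2$ such that the following hold for all $N\in\ZZ$,
where $\pm$ is the sign of $N$ (either sign for $N=0$).
\begin{enumerate}
\item
$|w^Np-w^\pm|$ and $|w^No-w^\pm|$ are at most $C_1\mu^{-|N|}$.
\item
$\hgt(w^No)$ and $\diam(w^NB_p)$ lie between $C_1^{-1}\mu^{-|N|}$ and $C_1\mu^{-|N|}$.
\item
$|w^Np|$ and $|\iota w^N\infty|$ are at most $C_1$.
\item
Each point of the geodesic from $\infty$ to $w^Np$ outside $B_\infty\cup w^NB_p$
is within hyperbolic distance $C_2$ of $w^io$ for some integer $i$ between $0$ and $N$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\Pi$, the map $w$ is conjugate to $z\mapsto\mu z$, and it fixes neither $p$ nor $\infty$.
This gives (1)--(3) for large $|N|$.
The finitely many other values of $N$ are absorbed in $C_1$,
since $w^Np\ne\infty$ and $w^N\infty\ne p$ by \eqref{eq-inequiv}.
The height of a point as in (4) lies between $C_1^{-1}\mu^{-|N|}$ and the height of $\partial B_\infty$.
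So it equals $\mu^{-|i|}$ up to a bounded factor, for some $i$ between $0$ and $N$.
Now (4) follows from (1) and (2).
\end{proof}

\subsection{General statement}\label{sec-general}

A {\it branch} is a triple $(m,N,T)$ of integers with $T\ge0$.
Its {\it foot} and its {\it height} are
\[
\xi:=t^mw^Np\in L,\qquad h:=\mu^{-|N|-T}.
\]
Given $C>0$, its {\it range} is the closed $C\mu^T$-neighborhood in $\RR$
of the segment with endpoints $m$ and $m+N$.

\begin{thm}\label{thm-general}
There are a finite index subgroup $\Delta<\ker\chi$, an integer $M\ge1$,
and constants $C\ge R\ge2$ with the following properties.
\begin{enumerate}
\item
$t^mw^Nu^{-m-N}\in\Delta$ for all $m,N\in M\ZZ$.
\item
$\{p\}\cup\iota\{x\in\RR^{n-1}\mid\dist(x,L)\ge R\}$ is a packing for $\Delta$.
\end{enumerate}
Moreover, let $(m_j,N_j,T_j)_{j\ge1}$ be branches with $m_j,N_j\in M\ZZ$ and pairwise disjoint ranges.
Let $\xi_j$ and $h_j$ be their feet and heights, and put
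\[
U:=\Bigl\{x\in\RR^{n-1}\Bigm|\dist(x,L)<R,\ \
\dist(x,\Lambda)<\frac{|x-\xi_j|+h_j}{100}\text{ for all }j\Bigr\}.
\]
Then $F:=U^c$ satisfies:
\begin{enumerate}
\setcounter{enumi}{2}
\item
$F$ is a packing for $\Delta$.
\item
Let $x\in\iota(\Delta F)$. Then $x\ne\infty$, and either $\dist(x,L)<R$, or for some $j$
\[
\dist(x,L)\le C\mu^{T_j},\qquad |x_1|\ge C^{-1}|m_j+N_j|-C\mu^{T_j}.
\]
\end{enumerate}
\end{thm}We first reduce questions about packings to questions about distances in $\HH^n$.
Put $c:=10^{-7}$, define $\kappa>0$ by $\cosh\kappa=1+8/c^2$, and set
\[
\Sh(y):=\{x\in\partial\HH^n\mid\varrho_y(x,\zeta)\ge c\text{ for all }\zeta\in\Lambda\}.
\]
Then $\Sh(\gamma y)=\gamma\Sh(y)$ for $\gamma\in W$ and for $\gamma=\iota$.

\begin{lem}\label{lem-shadow}
\leavevmode
\begin{enumerate}
\item
If $y,y'\in W\Pi$ and $\Sh(y)\cap\Sh(y')\ne\emptyset$, then $d(y,y')\le\kappa$.
\item
If $|y-x|\le100\hgt(y)$ and $\dist(x,\Lambda)\ge\hgt(y)/100$, then $x\in\Sh(y)$.
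\item
Let $x\in\RR^{n-1}$ satisfy $\dist(x,L)\ge2$,
and let $\hat x\in\Pi$ be the point of height $\dist(x,L)$ above $x_1\in L$.
Then $x\in\Sh(\hat x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Change coordinates so that a common point is $\infty$ and $\diam\Lambda=1$.
Each of $y,y'$ lies on a geodesic with both endpoints in $\Lambda$, so $|y-y'|\le2$.
By \eqref{eq-visual}, $\hgt(y)\ge c|y-\zeta|$ for all $\zeta\in\Lambda$, so $\hgt(y)\ge c/2$.
The same holds for $y'$.
Hence $\cosh d(y,y')\le1+8/c^2$.

(2) For $\zeta\in\Lambda\setminus\{\infty\}$ we have $|y-\zeta|\le(10^4+1)|x-\zeta|$.
Now apply \eqref{eq-visual}.

(3) This follows from (2), because $\Lambda\setminus\{\infty\}$ is within distance $1$ of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
{\bf Step 1: the choice of $\Delta$.}
Let $\dep(y)$ be the hyperbolic distance from $y$ to the complement of $WB_\infty\cup WB_p$.
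This function is $W$-invariant and $1$-Lipschitz,
and it equals $b_B$ on each horoball $B$ of the family.
If $\dep(y)>\kappa$ and $d(y,y')\le\kappa$, then $y$ and $y'$ lie in the same horoball.
Put
\[
D_0:=\dep(o)+C_2+\kappa,\qquad C_3:=C_2+D_0+\kappa.
\]
Choose $R\ge2$ such that $b_{B_\infty}>D_0+\kappa$ on $\{\hgt\ge R\}$.
Define
\begin{gather*}
\Sigma:=\{s\in G\mid d(so,o)\le2C_3+\kappa\},\qquad C_4:=\max_{s\in\Sigma}|\chi(s)|,\\
\Sigma':=\{w^is\mid s\in\Sigma,\ |i|\le C_4\}.
\end{gather*}
The sets $\Sigma$ and $\Sigma'$ are finite.
The finitely generated linear group $G$ is residually finite,
so it has a normal subgroup $G_0$ of finite index with $G_0\cap\Sigma'=\{1\}$.
Put $\Delta:=G_0\cap\ker\chi$ and $M:=[G:G_0]$.
Then (1) holds.
The constant $C$ will be taken large in terms of the data fixed so far,
independently of the branches.

We next prove (2).
Suppose that $\delta\iota x=\iota x'$, where $\delta\in\Delta$ and $x,x'$ are at distance at least $R$ from $L$.
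By Lemma \ref{lem-shadow}, $d(\delta\iota\hat x,\iota\hat x')\le\kappa$.
Hence $\delta B_p=B_p$, and $\delta=1$ by Lemma \ref{lem-fiber}(3).
The point $p$ may be added to this packing,
as it has trivial stabilizer and its orbit stays in $\Lambda$.

\medskip\noindent
{\bf Step 2: rays attached to the branches.}
Let $\sigma_j\subset\Pi$ be the vertical ray of points above $\xi_j$ of height at least $h_j$, and put
\[
Y:=\{y\in\Pi\mid\hgt(y)\ge R\}\cup\bigcup_j\sigma_j.
\]
We claim that
\begin{equation}\label{eq-cover}
F\setminus\{\infty\}\subset\bigcup_{y\in Y}\Sh(y).
\end{equation}
If $\dist(x,L)\ge R$, use Lemma \ref{lem-shadow}(3).
If $\dist(x,\Lambda)\ge(|x-\xi_j|+h_j)/100$,
apply Lemma \ref{lem-shadow}(2) to the point of $\sigma_j$ of height $|x-\xi_j|+h_j$.

Put $n_j:=m_j+N_j$ and $\delta_j:=t^{m_j}w^{N_j}u^{-n_j}\in\Delta$,
so that $\delta_jB_p=t^{m_j}w^{N_j}B_p$ is based at $\xi_j$.
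The ray $\sigma_j$ lies on the geodesic orthogonal to both $\partial B_\infty$ and $\partial(\delta_jB_p)$.
So Lemma \ref{lem-est}(4) and the choice of $R$ give two facts about a point $y\in Y$.
\begin{enumerate}
\item[(a)]
If $\dep(y)>D_0-\kappa$, then $y\in B_\infty$, or $y\in\sigma_j\cap\delta_jB_p$ for some $j$.
\item[(b)]
If $\dep(y)\le D_0+\kappa$, then $d(y,t^{m_j}w^io)\le C_3$
for some $j$ and some $i$ between $0$ and $N_j$.
\end{enumerate}

Let $\tau'\ne0$ be the number by which $\iota u\iota$ translates $L$, and write $B_\infty=\{\hgt>H_0\}$.
For $y\in\sigma_j\cap\delta_jB_p$,
the point $\iota\delta_j^{-1}y$ lies above $n_j\tau'+\iota w^{-N_j}\infty$.
By \eqref{eq-busemann}, its height is $H_0\diam(\delta_jB_p)/\hgt(y)$.
Lemma \ref{lem-est} therefore gives a third fact.
\begin{enumerate}
\item[(c)]
If $y\in\sigma_j\cap\delta_jB_p$, then $\iota\delta_j^{-1}y$ has height at most $C_1H_0\mu^{T_j}$
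and lies above a point of $L$ within distance $C_1$ of $n_j\tau'$.
\end{enumerate}
We shall use (c) together with the elementary estimate
\begin{equation}\label{eq-move}
d(z,z')\le\kappa\ \Longrightarrow\ |z-z'|\le\ee^\kappa\hgt(z).
\end{equation}

\medskip\noindent
{\bf Step 3: proof of (3).}
The only point of $F\cap\Lambda$ is $\infty$, whose stabilizer in $\Delta$ is trivial.
By \eqref{eq-cover} and Lemma \ref{lem-shadow}(1),
it suffices to show that $\delta=1$ whenever
\[
\delta\in\Delta,\qquad y,y'\in Y,\qquad d(\delta y,y')\le\kappa.
\]

Suppose first that $\dep(y)>D_0$.
Then $\delta y$ and $y'$ lie in the same horoball, and (a) applies to both $y$ and $y'$.
By \eqref{eq-inequiv}, there are two possibilities.
In the first, $y,y'\in B_\infty$, so $\delta$ fixes $\infty$ and is trivial.
In the second, $y\in\sigma_j\cap\delta_jB_p$ and $y'\in\sigma_{j'}\cap\delta_{j'}B_p$.
Then $\delta_{j'}^{-1}\delta\delta_j$ fixes $p$, so $\delta=\delta_{j'}\delta_j^{-1}$ and
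$d(\iota\delta_j^{-1}y,\iota\delta_{j'}^{-1}y')\le\kappa$.
By (c) and \eqref{eq-move},
\[
|n_j-n_{j'}|\,|\tau'|\le2C_1+\ee^\kappa C_1H_0\mu^{T_j}.
\]
For large $C$, this forces the two ranges to meet.
Hence $j=j'$ and $\delta=1$.

Suppose next that $\dep(y)\le D_0$.
Then (b) applies to both points.
It gives elements $\gamma=t^{m_j}w^i$ and $\gamma'=t^{m_{j'}}w^{i'}$
such that $s:=\gamma'^{-1}\delta\gamma\in\Sigma$.
Since $\chi(\delta)=0$,
\[
|(m_j+i)-(m_{j'}+i')|=|\chi(s)|\le C_4.
\]
For $C\ge C_4$, the two ranges meet, so $j=j'$ and $|i-i'|\le C_4$.
Therefore $\gamma^{-1}\delta\gamma=w^{i'-i}s$ lies in $G_0\cap\Sigma'$, and $\delta=1$.

\medskip\noindent
{\bf Step 4: proof of (4).}
We have $\Delta F\cap\Lambda=\Delta\infty$, and this set does not contain $p$.
So $x\ne\infty$.
Suppose that $\dist(x,L)\ge R$.
Then $\iota x\in\Sh(\iota\hat x)$,
and $\iota x\in\Sh(\delta y)$ for some $\delta\in\Delta$ and $y\in Y$ by \eqref{eq-cover}.
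Hence $d(\iota\hat x,\delta y)\le\kappa$.
It follows that $\delta y\in B_p$ and $\dep(y)>D_0$.
By (a) and \eqref{eq-inequiv}, $y\in\sigma_j\cap\delta_jB_p$ for some $j$,
and then $\delta=\delta_j^{-1}$ by Lemma \ref{lem-fiber}(3).
Thus $d(\hat x,\iota\delta_j^{-1}y)\le\kappa$.
For large $C$, the two required inequalities follow from (c) and \eqref{eq-move}.
\end{proof}

\subsection{Two wedges and a screw motion}

Write $\RR^3=\CC\times\RR$, and let
\[
f(z,x_3):=(\ee^{2\pi\ii\theta}z,\,x_3-1),
\]
extended by the identity in the remaining coordinates of $\RR^{n-1}$.
For $\beta\in\RR/\ZZ$, consider the two lines, parametrized by arc length,
\[
\ell_1(s):=(s,0),\qquad
\ell_2(s):=\Bigl(\frac{s}{\sqrt2}\,\ee^{2\pi\ii\beta},\ \frac{s}{\sqrt2}+\frac12\Bigr).
\]
Let $Q_1,Q_2\subset\RR^3$ be the right-angled wedges with edges $\ell_1,\ell_2$
whose bisectors point in the directions $(-\ii,0)$ and $(\ii\ee^{2\pi\ii\beta},0)$, respectively.

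\begin{lem}\label{lem-lines}
\leavevmode
\begin{enumerate}
\item
$\dist(\ell_i,f^k\ell_i)\ge1/8$ for $i=1,2$ and $k\ne0$.
\item
If $\|2(k\theta+\beta)\|\ge10^{-5}/(|k|+1)$, then $\dist(\ell_1,f^k\ell_2)\ge3\cdot10^{-6}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use $|\sin\pi x|\ge2\|x\|$.
Assertion (1) is clear for $\ell_1$.
For $\ell_2$, the formula for the distance between two non-parallel lines and \eqref{eq-bad} give
\[
\dist(\ell_2,f^k\ell_2)\ge\tfrac12|k|\,|\sin2\pi k\theta|\ge\tfrac18.
\]
For (2), put $\omega:=2\pi(k\theta+\beta)$ and $K:=k-\frac12$.
Projecting along $\ell_1$, we find
\[
\dist(\ell_1,f^k\ell_2)=\frac{|K\sin\omega|}{\sqrt{1+\sin^2\omega}}.
\]
As $|K|\ge(|k|+1)/4$, this is at least $10^{-5}/(2\sqrt2)$.
\end{proof}

When the lines $\ell_1$ and $f^k\ell_2$ nearly meet, we use the wedges instead.

\begin{lem}\label{lem-cross}
Suppose that $k\ge1$, $0<\eta\le1/128$, and $k\theta+\beta\in[\eta/k,2\eta/k]+\ZZ$.
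Put $K:=k-\frac12$, $q_1:=\ell_1(K)$ and $q_2:=f^k\ell_2(\sqrt2K)$.
Then $|q_1-q_2|\le13\eta$, and no $x\in\RR^{n-1}$ satisfies both
\[
\dist(x,Q_1)<\frac{|x-q_1|+2\eta}{100}
\quad\text{and}\quad
\dist(x,f^kQ_2)<\frac{|x-q_2|+2\eta}{100}.
\]
\end{lem}

\begin{proof}
Represent $2\pi(k\theta+\beta)$ by $\omega\in[2\pi\eta/k,4\pi\eta/k]$, so that $0<\omega<1/10$.
Then $q_1=(K,0)$ and $q_2=(K\ee^{\ii\omega},0)$, whence $|q_1-q_2|\le K\omega\le13\eta$.
In real coordinates, the edges of $Q_1$ and $f^kQ_2$ have directions $v_1,v_2$
and common normal $\nu$, where
\[
v_1=(1,0,0),\qquad v_2=\frac{(\cos\omega,\sin\omega,1)}{\sqrt2},\qquad
\nu=\frac{(0,1,-\sin\omega)}{\sqrt{1+\sin^2\omega}}.
\]
Since $K\ge k/2$, we have $\nu\cdot(q_2-q_1)=K\sin\omega/\sqrt{1+\sin^2\omega}\ge3\eta$.

Let $z_1\in Q_1$ and $z_2\in f^kQ_2$, and put $E:=|z_1-z_2|$.
Write $z_i=q_i+s_iv_i+y_i$ with $y_i\perp v_i$.
The bisectors of the two wedges make angles at most $2\omega<\pi/12$ with $-\nu$ and $\nu$, respectively.
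So $-\nu\cdot y_1\ge|y_1|/2$ and $\nu\cdot y_2\ge|y_2|/2$, and therefore
\[
E\ge\nu\cdot(z_2-z_1)\ge3\eta+\tfrac12(|y_1|+|y_2|).
\]
Since $|v_1\cdot v_2|\le1/\sqrt2$, we also have
\[
|s_i|/\sqrt2\le|s_1v_1-s_2v_2|\le E+13\eta+|y_1|+|y_2|\le6E.
\]
These two estimates give
\begin{equation}\label{eq-sep}
|z_1-q_1|+|z_2-q_2|+6\eta\le19E.
\end{equation}
If $x$ satisfied both inequalities in the statement,
we could choose the $z_i$ with $100|x-z_i|<|x-q_i|+2\eta$,
and hence with $99|x-z_i|<|z_i-q_i|+2\eta$.
Adding these and using \eqref{eq-sep} would give $99E<19E$.
\end{proof}

\subsection{Construction of the group}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\Delta,M,R,C$ be as in Theorem \ref{thm-general}.
Normalize $g$ as in Lemma \ref{lem-screw}, and let $\psi$ and $V$ be as there.
Put $g':=\iota g\iota$, which fixes $p$.
It suffices to prove the theorem for one conjugate of $g$.
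Put $\lambda:=10^{-6}/R$.

\medskip\noindent
{\bf Step 1: the parameters.}
We run the procedure preceding Lemma \ref{lem-dio} in stages $j=1,2,\dots$.
Stage $j$ produces one exceptional integer $k(j)$ and two branches.
It also shrinks two nondegenerate closed intervals $A_1,A_2$,
both of which are initially $[1/\lambda,2/\lambda]$.

At stage $j$, first choose $d_j\in M\ZZ$ with $d_j\ge j$ and, if $j>1$, with $d_j>m'_{j-1}+2C$.
Then continue the procedure with $\eta_i=1/128$
until it reaches an integer $k(j)$ large enough for the requirements below.
Put $K_j:=k(j)-\frac12$.
Once $k(j)$ is large, there are $m_j,m'_j\in M\ZZ$ such that
\begin{equation}\label{eq-room}
\begin{aligned}
m_j\tau+[-C_1-1,\,C_1+1]&\subset K_jA_1,\\
m'_j\tau+[-C_1-1,\,C_1+1]&\subset\sqrt2K_jA_2.
\end{aligned}
\end{equation}
Both integers tend to infinity with $k(j)$, while $d_j$ is already fixed.
Define the {\it first} and {\it second} branches of stage $j$ to be
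\[
(m_j,\ m'_j-3d_j,\ 2d_j)\qquad\text{and}\qquad(m'_j,\ d_j-m'_j,\ 0).
\]
We take $k(j)$ so large that $m'_j>3d_j$,
that the range of the first branch lies to the right of the ranges of all earlier first branches,
and that
\begin{equation}\label{eq-far}
C^{-1}m_j-C\mu^{2d_j}>\psi(C\mu^{2d_j}).
\end{equation}
The range of the second branch is $[d_j-C,m'_j+C]$.
It is disjoint from the ranges of the earlier second branches by the choice of $d_j$.

The two branches have the same height
\[
h_j=\mu^{d_j-m'_j}<1.
\]
Let $\xi_j$ and $\xi'_j$ be their feet.
At the index $i$ with $k_i=k(j)$, we choose $\eta_i:=\lambda h_j<1/128$.
Finally, we replace $A_1$ and $A_2$ by
\[
\{a\mid|K_ja-\xi_j|\le h_j\}\qquad\text{and}\qquad\{a\mid|\sqrt2K_ja-\xi'_j|\le h_j\}.
\]
These are subintervals of the previous ones by \eqref{eq-room} and Lemma \ref{lem-est}(3).
This completes stage $j$.

In the limit we obtain $\beta$, and numbers $\lambda_1,\lambda_2\in[\lambda/2,\lambda]$
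such that $1/\lambda_i$ belongs to $A_i$ at every stage.
The exceptional integers are exactly the $k(j)$.
For $i=1,2$, choose a similarity $\varphi_i$ of $\RR^{n-1}$ of ratio $\lambda_i$ such that
\[
\varphi_i(Q)=Q_i,\qquad \varphi_i(s)=\ell_i(\lambda_is)\quad(s\in L).
\]
Let $q_1,q_2$ be the points of Lemma \ref{lem-cross} for $k=k(j)$ and $\eta=\lambda h_j$.
The hypothesis of that lemma holds by \eqref{eq-close}, and by construction
\begin{equation}\label{eq-hit}
|\varphi_1\xi_j-q_1|\le\lambda h_j,\qquad|f^{k(j)}\varphi_2\xi'_j-q_2|\le\lambda h_j.
\end{equation}
We define
\[
\Gamma:=\bigl\langle\,\varphi_1\Delta\varphi_1^{-1},\ \varphi_1g'\varphi_1^{-1},\
\varphi_2\Delta\varphi_2^{-1},\ f\,\bigr\rangle.
\]

\medskip\noindent
{\bf Step 2: $\Gamma$ is discrete and free.}
Let $F=U^c$ and $F'=(U')^c$ be the packings for $\Delta$
that Theorem \ref{thm-general} attaches to the first and to the second branches.
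By Theorem \ref{thm-general}(4) and \eqref{eq-far}, we have $\Delta F\subset\iota V$.
The set $\iota V$ is a packing for $\langle g'\rangle$,
and its complement is a packing for $\Delta$ by Theorem \ref{thm-general}(2).
Lemma \ref{lem-klein}(2) shows that $F$ is a packing for $\Delta*\langle g'\rangle$.

Put $U_1:=\varphi_1U$ and $U_2:=\varphi_2U'$.
Then $U_i$ lies within distance $10^{-6}$ of $\ell_i$.
By Lemma \ref{lem-lines}(1), $U_i\cap f^kU_i=\emptyset$ for $k\ne0$.
We claim that
\[
U_1\cap f^kU_2=\emptyset\qquad\text{for all }k\in\ZZ.
\]
If $k$ is not exceptional, this follows from Lemmas \ref{lem-dio} and \ref{lem-lines}(2).
Let $k=k(j)$ and $\eta=\lambda h_j$.
By Lemma \ref{lem-wedge} and \eqref{eq-hit}, every $x\in U_1$ satisfies
\[
\dist(x,Q_1)\le\dist(x,\varphi_1\Lambda)
<\frac{|x-\varphi_1\xi_j|+\lambda_1h_j}{100}\le\frac{|x-q_1|+2\eta}{100}.
\]
In the same way, every $x\in f^kU_2$ satisfies the second inequality of Lemma \ref{lem-cross}.
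That lemma proves the claim.

Let $D\subset\RR^{n-1}$ be the open ball of radius $1/20$ centered at $(0,1/4)\in\CC\times\RR$.
Its images under the powers of $f$ are pairwise disjoint and miss $U_1\cup U_2$.
So $U_1\cup U_2\cup D$ is a packing for $\langle f\rangle$.
The three packings $\varphi_1F$, $\varphi_2F'$ and $U_1\cup U_2\cup D$
have pairwise disjoint complements, and their intersection is $D$.
By Lemma \ref{lem-klein}(1), $\Gamma$ is discrete and
\[
\Gamma\cong\Delta*\langle g'\rangle*\Delta*\langle f\rangle.
\]
The group $\Delta$ has finite index in $\ker\chi$, so it is free of finite rank.
This proves (1).
The assertion on orientation holds because $\Delta$ and $f$ preserve it.

\medskip\noindent
{\bf Step 3: $\varphi_1p$ is a horospherical limit point.}
In this step, $c_1,c_2,\dots$ are positive constants independent of $j$.
By Theorem \ref{thm-general}(1), the horoball
\[
B_j:=\varphi_1t^{m_j}w^{m'_j-3d_j}B_p
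\]
is a $\Gamma$-translate of $\varphi_1B_p$, and the point
\[
o_j:=f^{k(j)}\varphi_2t^{m'_j}w^{-m'_j}o
\]
lies in the $\Gamma$-orbit of $\varphi_2o$.
The horoball $B_j$ is based at $\varphi_1\xi_j$.
By Lemma \ref{lem-est}(2),
\[
\diam B_j\ge c_1\mu^{3d_j-m'_j},\qquad\hgt(o_j)\ge c_2\mu^{-m'_j}.
\]
By Lemma \ref{lem-est}(1), both $t^{m'_j}w^{-m'_j}o$ and $\xi'_j$
are within Euclidean distance $C_1h_j$ of $t^{m'_j}w^-$.
Together with \eqref{eq-hit} and the bound $|q_1-q_2|\le13\lambda h_j$, this gives
\[
|o_j-\varphi_1\xi_j|\le c_3h_j=c_3\mu^{d_j-m'_j}.
\]
Substituting into \eqref{eq-busemann}, we obtain
\[
\exp b_{B_j}(o_j)\ge c_4\,\frac{\mu^{3d_j-m'_j}\,\mu^{-m'_j}}{\mu^{2d_j-2m'_j}}
=c_4\,\mu^{d_j}\longrightarrow\infty.
\]
Hence $b_{\varphi_1B_p}$ is unbounded above on $\Gamma\varphi_2o$.
This proves (2), and (3) follows from Lemma \ref{lem-horo}.
\end{proof}

\section{Applications}\label{sec-app}

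\subsection{The range of Shimizu's lemma}

\begin{cor}\label{cor-chara}
The three conditions of Corollary \ref{intro-chara} are equivalent.
In particular, precisely invariant horoballs exist at all parabolic fixed points
of all finitely generated Kleinian groups in $\Isom(\HH^n)$ if and only if $n\le3$.
\end{cor}

\begin{proof}
The implication (1)$\Rightarrow$(2) is classical, and we recall the argument.
Some power $g^m$ is a pure translation.
Let $B$ be a horoball at $p$ on which its displacement is smaller than the Margulis constant.
If $\gamma B$ meets $B$, the Margulis lemma shows that
$g^m$ and $\gamma g^m\gamma^{-1}$ generate an elementary group.
These two parabolic elements then have the same fixed point, so $\gamma p=p$.

Lemma \ref{lem-horo} gives (2)$\Rightarrow$(3), and Theorem \ref{thm-main} gives (3)$\Rightarrow$(1).
For the last assertion, note that rotational parts range over ${\rm O}(n-2)$,
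which has elements of infinite order exactly when $n\ge4$.
\end{proof}

\subsection{Ford regions and light cone orbits}

Two standard constructions start from a cusp placed at $\infty$.
The {\it Ford region} is the set of points lying on or outside the isometric spheres
of all elements that move $\infty$.
The construction of Epstein--Penner \cite{EP} uses the convex hull of the orbit
of an isotropic vector representing $\infty$, and it relies on that orbit being closed and discrete.
Finite generation does not suffice for either construction.

\begin{cor}
Let $\Gamma$ be as in Theorem \ref{thm-main}, with the fixed point of $g$ placed at $\infty$.
\begin{enumerate}
\item The Ford region of $\Gamma$ is empty, and the radii of the isometric spheres are unbounded.
\item The orbit of an isotropic vector $e$ representing $\infty$ accumulates at $0$.
\end{enumerate}
\end{cor}

\begin{proof}
A point $y$ lies inside the isometric sphere of $\gamma$ exactly when $\hgt(\gamma y)>\hgt(y)$.
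Every orbit has unbounded height, so the Ford region is empty.
If all radii were at most $r$, the horoball $\{\hgt>r\}$ would be precisely invariant.
This proves (1).
For (2), choose $\gamma_j\in\Gamma$ with $\hgt(\gamma_jy)\to\infty$.
In the hyperboloid model, $(y,\gamma_j^{-1}e)=(\gamma_jy,e)\to0$.
As the vectors $\gamma_j^{-1}e$ are isotropic, they tend to $0$.
\end{proof}

\end{document}
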